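# Pion-Tagged Unitarity Bounds for $\bar B^0\to\pi^+\ell^-\bar\nu_\ell$ Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unitarity bounds on the $B\to\pi$ form factors compare $B\pi$ production with the total rate induced by the weak current. We compare it instead with the rate for producing an energetic pion, and obtain a second exact inequality for each form factor. We solve the combined problem optimally, for any number of known values and derivatives. The new input is calculated at order $\alpha_s$ and leading power from a measured fragmentation moment. Allowing it to be twice its calculated value, the bounds at $q^2=0$ fall from 17.7 to 3.7 for $f^+$ and from 6.1 to 2.5 for $f^0$. Extrapolation bands narrow by similar factors.

## 1 Introduction

The determination of $|V_{ub}|$ from $B\to\pi\ell\nu$ requires form factors which lattice QCD and chiral symmetry provide only at large $q^2$. Unitarity and analyticity [1] allow one to extrapolate them without a model for their shape [2, 3]. Mannel and Postler [4] included known slopes and curvatures, and used the fact that the value, slope and curvature at the end point lie inside an ellipsoid.

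The same inequality underlies present analyses. Its input has been computed on the lattice [5], and it has been extended to higher moments [6] and to several simultaneous kernels [7]; see [8] for a recent review. All these bounds use the total spectral function of the current. Their weakness is that $B\pi$ states supply a very small part of it, as Becher and Hill emphasized [9].

In this paper we change the quantity with which the $B\pi$ rate is compared. In a $B\pi$ state the pion has the largest energy that kinematics allows, whereas a typical final state shares this energy among many hadrons. A weight given by a power of the pion energy keeps the former and suppresses the latter. The weighted rate can be calculated from fragmentation functions measured in other processes.

Relations between exclusive rates and the end points of inclusive spectra are old [10]. It is also known how to include information on the modulus of a form factor along its cut [11], and inclusive $B$ decay sum rules give pointwise bounds in the semileptonic region [12]. To our knowledge, identified-hadron spectra have not been used in unitarity bounds before.

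Section 2 collects the standard formalism. In section 3 we derive the new inequality and the optimal bounds which follow from it; this part involves no approximation. The new input is calculated in section 4, and numerical results are given in section 5.

## 2 Standard Bounds on the Form Factors

Nothing in this section is new. With $V^\mu=\bar u\gamma^\mu b$, $M=m_B$, $m=m_\pi$, $\Delta=M^2-m^2$ and $t=q^2$, the form factors are defined by

$$\langle\pi^+(p')|V^\mu|\bar B^0(p)\rangle=\Big(p^\mu+p'^\mu-\frac{\Delta}{t}q^\mu\Big)f^+(t)+\frac{\Delta}{t}q^\mu f^0(t),\tag{1}$$

and obey $f^+(0)=f^0(0)$. In the rest frame of a timelike $q$ we write

$$A^\mu_\Gamma=\langle\Gamma|V^{\mu\dagger}|0\rangle,\qquad {\sum_\Gamma}'=\sum_\Gamma(2\pi)^4\delta^4(q-p_\Gamma).$$

The spectral functions and susceptibilities are

$$\rho^0=\frac1{2t}{\sum_\Gamma}'|A^0_\Gamma|^2,\qquad \rho^+=\frac1{6t}{\sum_\Gamma}'|\vec A_\Gamma|^2,\qquad \chi^i=\frac1\pi\int_{t_+}^\infty\frac{dt}{t^{n_i}}\,\rho^i(t).\tag{2}$$

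Here $n_0=1$, $n_+=2$ and $t_\pm=(M\pm m)^2$. The $B^*$ pole lies below $t_+$ and is not part of $\chi^+$.

By crossing, the state $\bar B^0\pi^-$ contributes $k^i|f^i|^2$ to $\rho^i$, where

$$k^0=\frac{t_+t_-\lambda^{1/2}}{16\pi t^3},\qquad k^+=\frac{\lambda^{3/2}}{48\pi t^3},\qquad \lambda=(t-t_+)(t-t_-).\tag{3}$$

Adding $B^-\pi^0$ gives $\frac32k^i|f^i|^2\le\rho^i$.

Let $w=\sqrt{t_+-t}$, with values $w_0$, $w_-$, $w_*$ at $t=0$, $t_-$, $m_{B^*}^2$. The variable $z=(w-w_-)/(w+w_-)$ maps the cut plane onto the unit disc. We define $\psi=\phi f$ with

$$\phi^0=\sqrt{\frac{3t_+t_-}{32\pi w_-\chi^0}}\;\frac{w(w+w_-)^{3/2}}{(w+w_0)^4},\qquad \phi^+=\sqrt{\frac{1}{32\pi w_-\chi^+}}\;\frac{w^2(w+w_-)^{5/2}}{(w+w_0)^5}\,\frac{w-w_*}{w+w_*}.\tag{4}$$

As usual, $\psi$ is taken to belong to the Hardy space $H^2$ of the disc. Dropping the label $i$, the unitarity bound reads

$$\|\psi\|^2\equiv\int_0^{2\pi}\frac{d\theta}{2\pi}|\psi(e^{i\theta})|^2=\frac{3}{2\pi\chi}\int_{t_+}^\infty\frac{dt}{t^n}\,k|f|^2\le1 .\tag{5}$$

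Without further input it gives $|f(t)|\le E(t)\equiv1/(|\phi|\sqrt{1-z^2})$.

Suppose that $f$ is known at real points $z_1,\dots,z_l$, where a repeated point means that derivatives are known there. A known $B^*$ residue counts as one such point. Put

$$B(z)=\prod_a\frac{z-z_a}{1-z_az}.$$

Let $\hat\psi$ be the unique function which reproduces the data and is a polynomial of degree less than $l$ divided by $\prod_a(1-z_az)$. Then $\psi=\hat\psi+Bg$ with $g\in H^2$. The two terms are orthogonal, so

$$|\psi(z)-\hat\psi(z)|\le|B(z)|\sqrt{\frac{1-\|\hat\psi\|^2}{1-z^2}} .\tag{6}$$

If all $z_a$ vanish, $\hat\psi$ is the Taylor polynomial at $t_-$. The case $l=2$ is the end point band of [4], and for $l=3$ the condition $\|\hat\psi\|\le1$ is their ellipsoid.

## 3 Improving the Bounds by Tagging the Pion

For each $\pi^-$ in an outgoing state $\Gamma$, let $x_\pi=2E_\pi/\sqrt t$, and let $\vec n_\pi$ be its direction. For a positive integer $N$ we define the tagged spectral functions

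$$\rho^0_N=\frac1{2t}{\sum_\Gamma}'\sum_{\pi^-\in\Gamma}x_\pi^N|A^0_\Gamma|^2,\qquad \rho^+_N=\frac1{6t}{\sum_\Gamma}'\sum_{\pi^-\in\Gamma}x_\pi^N|\vec n_\pi\cdot\vec A_\Gamma|^2 .\tag{7}$$

The tagged susceptibilities $\chi^i_N$ are defined from them as in (2).

Every term in (7) is non-negative. The state $\bar B^0\pi^-$ has $x_\pi=x_B(t)\equiv1-\Delta/t$. By (1), its amplitude $\vec A$ is parallel to $\vec n_\pi$, so it loses nothing in the longitudinal projection. Keeping only this state gives

$$k^i(t)\,x_B^N(t)\,|f^i(t)|^2\le\rho^i_N(t).\tag{8}$$

Integrating over $t$ and comparing with (5), we find

$$\|x_B^{N/2}\psi\|^2\le\eta,\qquad \eta\equiv\frac{3\chi_N}{2\chi}.\tag{9}$$

We shall see that $\eta$ is of order $10^{-3}$ to $10^{-4}$ for $N=8$. Thus (9) is much stronger than (5) far from threshold. Near threshold $x_B$ is small and (5) is stronger, so the two should be combined.

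For $\xi\ge0$ we add $\xi^N$ times (5) to (9). The resulting weight $x_B^N+\xi^N$ can be factorized explicitly. Define

$$x_j=\xi e^{i\pi(2j-1)/N},\qquad \tau_j=\frac{\Delta}{1-x_j},\qquad w_j=\sqrt{t_+-\tau_j}\qquad(j=1,\dots,N).$$

No $\tau_j$ lies on the cut, so we can choose $\mathrm{Re}\,w_j>0$. The function

$$G_\xi(t)=\sqrt{\frac{1+\xi^N}{\eta+\xi^N}}\;\prod_{j=1}^N\frac{w+w_j}{w+w_0}\tag{10}$$

and its reciprocal are then bounded and analytic in the cut plane. It is positive for $t<t_+$, because the set of $w_j$ is closed under complex conjugation.

On the cut $w$ is imaginary. Hence $|w+w_0|^2=t$ and

$$\prod_j|w+w_j|^2=\prod_j(w_j^2-w^2)=\prod_j(t-\tau_j).$$

Using $x_B-x_j=(1-x_j)(t-\tau_j)/t$ and $\prod_j(1-x_j)=1+\xi^N$, we obtain

$$|G_\xi|^2=\frac{x_B^N+\xi^N}{\eta+\xi^N}\qquad(t\ge t_+).\tag{11}$$

The sum of the two inequalities therefore becomes

$$\boxed{\;\|G_\xi\,\phi f\|\le1\quad\text{for every }\xi\ge0 .\;}\tag{12}$$

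This is our main result. It has the form of (5), to which it reduces for $\xi\to\infty$. Any existing $z$-expansion or dispersive matrix analysis can include it through the replacement $\phi\to G_\xi\phi$.

In particular, let $\hat\psi_\xi$ be the interpolant of section 2, formed from the data for $G_\xi\phi f$. Then (6) gives

$$\left|f(t)-\frac{\hat\psi_\xi(z)}{G_\xi(t)\phi(t)}\right|\le|B(z)|\,\frac{E(t)}{G_\xi(t)}\sqrt{1-\|\hat\psi_\xi\|^2}.\tag{13}$$

The end point ellipsoid becomes

$$\sum_{k=0}^2\left[\frac1{k!}\frac{d^k(G_\xi\phi f)}{dz^k}\Big|_{z=0}\right]^2\le1 .\tag{14}$$

Multiplication by $G_\xi$ acts on Taylor coefficients as a triangular matrix with diagonal entries $G_\xi(t_-)$. The volume of (14) is therefore that of the standard ellipsoid divided by $G_\xi^3(t_-)$.

No information is lost in passing from (5) and (9) to this family of bounds. To see this, put $\omega=\xi^N/(\eta+\xi^N)\in[0,1]$ and

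$$Q_\omega(\psi)=\omega\|\psi\|^2+(1-\omega)\,\frac{\|x_B^{N/2}\psi\|^2}{\eta}=\|G_\xi\psi\|^2 .$$

Both inequalities hold exactly when $\max_\omega Q_\omega\le1$. On the cut $2m/(M+m)\le x_B\le1$, so all $Q_\omega$ are uniformly equivalent to $\|\psi\|^2$. A minimization over real-analytic $\psi$ with given data can thus be restricted to a weakly compact convex set.

Now $Q_\omega$ is affine in $\omega$, and it is convex and weakly lower semicontinuous in $\psi$. The minimax theorem [13] gives

$$\min_\psi\max_\omega Q_\omega(\psi)=\max_\omega\min_\psi Q_\omega(\psi)=\max_{0\le\xi\le\infty}\|\hat\psi_\xi\|^2 .\tag{15}$$

A set of data is therefore compatible with (5) and (9) if and only if $\|\hat\psi_\xi\|\le1$ for all $\xi$. Treating $f(t)$ as one more datum shows that its exact allowed range is the intersection of the intervals (13). Likewise, the exact end point region is the intersection of the ellipsoids (14).

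## 4 Calculating the Tagged Susceptibilities

At leading power, single-particle spectra factorize into perturbative coefficients and universal fragmentation functions [14]. The current creates a $b\bar u$ pair, so we need the moment

$$D_N(\mu)=\int_0^1dy\,y^N D^{\pi^-}_{\bar u}(y,\mu),\qquad D^{\pi^-}_{\bar u}=D_u^{\pi^+}.$$

Let $m_b$ be the pole mass, $r=m_b^2/t$, $\bar r=1-r$ and $a=C_F\alpha_s/2\pi$. We use units with $t=1$, except in logarithms of $\mu$.

If the antiquark has momentum $p$ and $x=2p\cdot q$, the longitudinal polarization vector is $e=2p/x-q$. At lowest order $x=\bar r$ and $p\cdot A=0$, so the longitudinal and scalar amplitudes agree up to a sign. Since the lowest-order $\rho^0$ is $3r\bar r^2/8\pi$, we can write

$$\rho^0_N=\frac{3}{8\pi}r\bar r^{N+2}D_N\,(1+a h^0),\qquad \rho^+_N=\frac{1}{8\pi}r\bar r^{N+2}D_N\,(1+a h^+).\tag{16}$$

Near threshold the longitudinal projection gains a factor of three, like the spin symmetry argument of [6]. At higher energies it gains more.

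To find $h^i$, consider the emission of a gluon with momentum $k$. Put $s_1=2p\cdot k$, $s_2=2p_b\cdot k=\bar r-x$ and $s=2p\cdot p_b=x-s_1$. In the gauge $\epsilon\cdot p=0$, omitting the coupling and colour matrix, the two diagrams give

$$q\cdot A=m_b\,\bar u_b\Big[\frac{2\epsilon\cdot p_b}{s_2}+\frac{s_1+s_2}{s_1s_2}\not\!\epsilon\not\!k\Big]v,\qquad p\cdot A=-\bar u_b\not\!\epsilon\,v .$$

After summing over spins, the rates relative to lowest order are $a\,T^i\,ds_1ds_2/\bar r^2$, with

$$T^0=2\bar r\Big(\frac{s}{s_1s_2}-\frac r{s_2^2}\Big)+\frac{(s_1+s_2)^2}{s_1s_2},\qquad T^+=T^0+\frac{4s}{rx^2}-\frac{4(s_1+s_2)}{xs_2}.\tag{17}$$

We fix $y=x/\bar r$ and integrate over $0\le s_1\le s_{\max}=xs_2/(1-x)$. With $P=(1+y^2)/(1-y)$, we have

$$T^0=\frac{\bar rP}{s_1}-\frac{2\bar r(1-x)}{s_2^2}+2+\frac{s_1}{s_2}.$$

The $\overline{\rm MS}$ subtraction replaces $\int ds_1\,P/s_1$ by $P\ln[t\,s_{\max}\,y(1-y)/\mu^2]+1-y$. The remaining integrals are elementary. For $y<1$ the spectra are $a\,c^i(y)\,dy$, where

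$$c^0=P\ln\frac{t\,\bar r^2y^2(1-y)^2}{(1-x)\mu^2}-\frac{2y}{1-y}+(1-y)\frac{1-x^2/2}{(1-x)^2},\qquad c^+=c^0+\frac{2\bar r(1-y)}{r(1-x)} .\tag{18}$$

The function $c^0$ agrees with the result for charged Higgs decay in [15]. For $r\to0$ we have $r(c^+-c^0)/2\to1$, which reproduces the known massless longitudinal coefficient [16].

Two published results fix the terms at $y=1$. First, every event at this order contains one $\bar u$, so the scalar spectrum integrates to the total rate. The latter carries the correction factor $1+2aF$, with [17]

$$F=\frac94+2\,\mathrm{Li}_2(r)+\ln r\ln\bar r-\Big(\frac32-r\Big)\ln\frac{\bar r}r-\ln\bar r-\frac r{\bar r}\ln r .$$

Second, the ratio of the one-loop longitudinal and scalar vertices is the known hard correction to the large-recoil relation between $f^+$ and $f^0$ [18]. It equals $1-a[1+\sigma\ln\sigma/(1-\sigma)]$ with $\sigma=1-t/m_b^2$. For $t>m_b^2$ its real part is $1+a(L-1)$, where $L=\bar r\ln(\bar r/r)$. Hence

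$$h^0=2F+\int_0^1dy\,(y^N-1)\,c^0,\qquad h^+=h^0+2(L-1)+\int_0^1dy\,y^N(c^+-c^0).\tag{19}$$

We omit gluon fragmentation. It is of order $\alpha_s$ and has no soft singularity at $y=1$. For $N=8$, the gluon moment in the fit [19] is also less than a tenth of $D_8$.

Let $\langle\cdot\rangle_j$ denote the average over $0<r<1$ with weight $r^j\bar r^{N+2}$. Integrating (16) over $t$ gives

$$\chi^0_N=\frac{3D_N\,[1+a\langle h^0\rangle_0]}{8\pi^2(N+3)},\qquad \chi^+_N=\frac{D_N\,[1+a\langle h^+\rangle_1]}{8\pi^2m_b^2(N+3)(N+4)} .\tag{20}$$

We now take $N=8$ and $\mu=m_b$. Expanding (18) in $x=\bar ry$, we find

$$\int_0^1dy\,(y^8-1)\,c^0=\gamma\ln\frac{\bar r^2}r+C+\sum_{k\ge1}C_k\bar r^k ,$$

where $\gamma$, $C$ and $C_k$ are the integrals of $y^8-1$ against

$$P,\qquad 2P\ln[y(1-y)]-\frac{2y}{1-y}+1-y,\qquad y^k\Big[\frac Pk+\frac{k+3}2(1-y)\Big],$$

respectively. In particular $\gamma=-4.147$. The coefficients $C_k$ are rational in $k$, and

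$$\langle\bar r^k\rangle_0=\frac{11}{k+11},\qquad \langle\bar r^k\rangle_1=\frac{132}{(k+11)(k+12)}.$$

Partial fractions reduce the series to harmonic numbers. The contributions are:

| Term | $\langle h^0\rangle_0$ | $\langle h^+\rangle_1$ |
|---|---|---|
| $2F$ | $-2.657$ | $1.369$ |
| $\gamma\ln(\bar r^2/r)$ | $-11.769$ | $-7.277$ |
| $C$ | $22.366$ | $22.366$ |
| $\sum_kC_k\bar r^k$ | $-6.705$ | $-5.440$ |
| $2(L-1)$ | | $1.418$ |
| $\int dy\,y^8(c^+-c^0)$ | | $1.378$ |
| Total | $1.24$ | $13.81$ |

Passing to the $\overline{\rm MS}$ mass through $m_b^2=\bar m_b^2(1+4a)$ changes $13.81$ to $9.81$.

Unlike $\chi$, the quantities $\chi_N$ are not derivatives of a Euclidean correlator, so their power corrections need discussion. The integrals (20) are dominated by $t\sim Nm_b^2$. There the system recoiling against the pion has $M_X^2-m_b^2\sim t/N\sim m_b^2$. We therefore expect corrections suppressed by powers of $\Lambda/m_b$, with no enhancement at large $N$.

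The lowest resonances can be bounded exactly. The recoiling system has mass at least $M$, so each pion has $x_\pi\le x_B$, and $\sum_\pi x_\pi\le2(1-M/\sqrt t)$. It follows that

$$\rho_N(t)\le2\,(1-M/\sqrt t)\,x_B^{N-1}(t)\,\rho(t).\tag{21}$$

The whole region $\sqrt t<6$ GeV thus contributes at most $7.3\times10^{-6}\chi$ to $\chi_8$.

## 5 Numerical Results and Discussion

We use $M=5.280$ GeV, $m=0.1396$ GeV, $m_{B^*}=5.325$ GeV, $\bar m_b=4.18$ GeV and $\alpha_s(\bar m_b)=0.225$. For the standard susceptibilities we take the central lattice values [5]

$$\chi^0=2.04\times10^{-2},\qquad \chi^+=4.45\times10^{-4}\ {\rm GeV}^{-2}.$$

At 1 GeV the next-to-leading order fit [19] has $D_u^{\pi^+}\propto y^\alpha(1-y)^\beta$, with $\alpha=-0.963$, $\beta=1.370$ and $D_1=0.401$. This gives

$$D_8(1\,{\rm GeV})=D_1\prod_{j=2}^8\frac{\alpha+j}{\alpha+\beta+j+1}=7.3\times10^{-3}.$$

Leading-logarithmic non-singlet evolution, with $\alpha_s(1\,{\rm GeV})=0.49$, multiplies this by $(0.225/0.49)^{1.33}$ and yields $D_8(\bar m_b)=2.6\times10^{-3}$. The later fit [20], which includes $B$ factory data, lies up to about 20% higher. We adopt $D_8=3\times10^{-3}$, so that

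$$\chi^0_8=1.10\times10^{-5},\qquad \chi^+_8=2.42\times10^{-8}\ {\rm GeV}^{-2}.\tag{22}$$

By (21), the region below 6 GeV can contribute at most 1.4% and 13% of these values.

We allow the true $\chi_8^i$ to be as large as $\kappa$ times (22). This factor covers higher orders, power corrections and the error of $D_8$. Our default $\kappa=2$ is an error estimate and not a proved limit. We then have

$$\eta^0=8.1\times10^{-4}\,\kappa,\qquad \eta^+=8.2\times10^{-5}\,\kappa .$$

We fix $\xi=1/3$ for $f^+$ and $\xi=0.45$ for $f^0$. Optimizing $\xi$ at each $t$ could only improve the results. Equations (4) and (10) give the following bounds on $|f(t)|$, with no form factor input.

| $t$ [GeV$^2$] | $0$ | $10$ | $20$ | $t_-$ |
|---|---|---|---|---|
| Product in (10), $\xi=1/3$ | 0.0858 | 0.0668 | 0.0445 | 0.0268 |
| $f^+$, standard | 17.7 | 25.0 | 53.7 | 306 |
| $f^+$, tagged, $\kappa=2$ | **3.7** | **6.7** | **21.4** | **203** |
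| $f^+$, tagged, $\kappa=1$ | 3.2 | 5.7 | 18.4 | 175 |
| Product in (10), $\xi=0.45$ | 0.1407 | 0.1181 | 0.0901 | 0.0653 |
| $f^0$, standard | 6.1 | 6.0 | 6.6 | 9.2 |
| $f^0$, tagged, $\kappa=2$ | **2.5** | **2.9** | **4.2** | **8.1** |
| $f^0$, tagged, $\kappa=1$ | 2.2 | 2.6 | 3.6 | 7.0 |

The dependence on $\kappa$ is weak. At $t=0$, $\kappa=4$ gives 4.5 for $f^+$ and 3.0 for $f^0$. Even $\kappa=10$ gives 6.4 for $f^+$. We use $\kappa=2$ from here on.

Consider next the problem of [4], in which the value and slope at $t_-$ are given. The largest half-width of (13) at $t=0$ is $z^2E/G_\xi$. It falls from 4.8 to 1.0 for $f^+$ and from 1.6 to 0.7 for $f^0$. The volumes of the end point ellipsoids shrink by factors of 3.4 and 1.5.

Lattice data benefit in the same way. At $t=19.0$, $22.6$ and $25.1$ GeV$^2$, the combined central values in [5] are

$$f^+=(1.19,\ 2.25,\ 4.29),\qquad f^0=(0.46,\ 0.66,\ 0.89).$$

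They satisfy the new constraint, with $\|\hat\psi_\xi\|^2=0.04$ and $0.23$ respectively. For these points $|B|=0.040$ at $t=0$, and (13) gives:

| | Standard | Tagged |
|---|---|---|
| $f^+(0)$ | $0.12\pm0.70$ | $0.23\pm0.14$ |
| $f^0(0)$ | $0.00\pm0.23$ | $0.10\pm0.09$ |

The constraint $f^+(0)=f^0(0)$ has not yet been imposed here. These intervals show the ambiguity of the extrapolation for exactly known input, and do not include the lattice errors. Those errors matter: lowering $f^0(22.6\ {\rm GeV}^2)$ by 0.02, less than half its error, raises the centre of the tagged scalar interval by 0.09.

One may ask whether a better use of the total spectral function could achieve as much. Put $w_b=\sqrt{t_+-m_b^2}$ and consider

$$f^0_*=\frac{2m_b(w+w_b)^2}{\sqrt{t_+t_-\,w(w+w_-)}},\qquad f^+_*=\frac{\sqrt8\,(w+w_b)^2\big(w+\sqrt{t_++m_b^2/2}\big)}{[w(w+w_-)]^{3/2}}\,\frac{w+w_*}{w-w_*}.\tag{23}$$

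Everywhere on the cut these functions satisfy $\frac32k^i|f_*^i|^2=\rho^i$, for the lowest-order densities

$$\rho^0=\frac{3r\bar r^2}{8\pi},\qquad \rho^+=\frac{\bar r^2(1+r/2)}{4\pi}.$$

They therefore obey every bound obtained by integrating these densities with non-negative weights. This covers higher moments, other subtraction points and multiple kernels [6, 7], apart from a subtraction of the $B^*$ pole.

For $m_b=4.8$ GeV, (23) gives $f^+_*(0)=12.7$ and $f^0_*(0)=3.5$. At this order, no combination of such bounds can go below these values. The tagged bounds, 3.7 and 2.5, do.

The difference becomes parametric for a heavy quark. As $m_b\to\infty$, both $E(0)$ and $f_*(0)$ tend to non-zero constants, with $E(0)^2\to2048\pi\chi^0/3$ in the scalar channel. For $\xi=0$ we have $G_0(0)^2\to4^{-N}/\eta$. Equations (12) and (20) then give, for every fixed $N$,

$$|f^+(0)|^2=|f^0(0)|^2\le\frac{384\cdot4^N}{\pi(N+3)}\,D_N(m_b)\tag{24}$$

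at leading order. The moment $D_N(m_b)$ falls as an inverse power of $\ln m_b$ whose exponent grows without limit with $N$. The tagged bounds thus force $f^+(0)$ to vanish faster than any power of $1/\ln m_b$, although they do not establish the expected $m_b^{-3/2}$ law.

## 6 Conclusions

The inclusive pion spectrum gives a second unitarity inequality for each $B\to\pi$ form factor. We have combined it optimally with the standard one, for arbitrary known values and derivatives. The result amounts to multiplying the usual outer function by the elementary factor (10).

The inequality and its solution are exact. The numerical results rest on leading-power factorization at order $\alpha_s$ and on one measured fragmentation moment. With a factor of two allowed for this input, the bounds at $q^2=0$ tighten by a factor of 4.8 for $f^+$ and 2.5 for $f^0$. The gain decreases towards the end point.

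Without form factor input, the bounds remain well above the physical values. Their main use is to control extrapolations, where they reduce the ambiguity that would remain even for exact lattice data. A determination of $|V_{ub}|$ with these bounds also requires the lattice covariances to be propagated, which we have not attempted here.

## References

[1] S. Okubo, Phys. Rev. D3, 2807 (1971); C. Bourrely, B. Machet and E. de Rafael, Nucl. Phys. B189, 157 (1981).

[2] C. G. Boyd, B. Grinstein and R. F. Lebed, hep-ph/9412324; Phys. Rev. D56, 6895 (1997).

[3] L. Lellouch, Nucl. Phys. B479, 353 (1996).

[4] T. Mannel and B. Postler, hep-ph/9805425.

[5] G. Martinelli, S. Simula and L. Vittorio, arXiv:2202.10285.

[6] C. G. Boyd and M. J. Savage, Phys. Rev. D56, 303 (1997).

[7] S. Simula and L. Vittorio, arXiv:2509.00411.

[8] N. Gubernari, arXiv:2605.26213.

[9] T. Becher and R. J. Hill, Phys. Lett. B633, 61 (2006).

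[10] J. D. Bjorken and J. Kogut, Phys. Rev. D8, 1341 (1973); D. J. Broadhurst, SLAC-PUB-1008 (1972).

[11] W. W. Buck and R. F. Lebed, hep-ph/9802369; I. Caprini, hep-ph/9907227.

[12] C. G. Boyd and I. Z. Rothstein, hep-ph/9711268.

[13] M. Sion, Pacific J. Math. 8, 171 (1958).

[14] J. C. Collins, D. E. Soper and G. Sterman, hep-ph/0409313; J. C. Collins, Phys. Rev. D58, 094002 (1998).

[15] S. M. Moosavi Nejad and P. Sartipi Yarahmadi, arXiv:2011.02021.

[16] P. Nason and B. R. Webber, Nucl. Phys. B421, 473 (1994).

[17] D. J. Broadhurst, Phys. Lett. B101, 423 (1981); T. M. Aliev and V. L. Eletsky, Sov. J. Nucl. Phys. 38, 936 (1983).

[18] M. Beneke and T. Feldmann, Nucl. Phys. B592, 3 (2001).

[19] M. Hirai, S. Kumano, T.-H. Nagai and K. Sudoh, hep-ph/0702250.

[20] D. de Florian, R. Sassot, M. Epele, R. J. Hernández-Pinto and M. Stratmann, arXiv:1410.6027.
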